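\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wC}{\widehat C}
\newcommand{\tols}{\stackrel{\mathcal L\text{-}s}{\Longrightarrow}}
\newcommand{\toucp}{\stackrel{\mathrm{u.c.p.}}{\Longrightarrow}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Efficient estimation of integrated volatility under\\
infinite variation jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

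\begin{abstract}
Jacod and Todorov (2014) showed that local empirical characteristic functions
yield efficient estimators of integrated volatility, even when the observed
It\^o semimartingale has stable-like jumps of infinite variation. We give a
short proof, under the original assumptions, of their functional central limit
theorem, including its second-order part, and of their efficiency theorem. On
each block, we couple the empirical characteristic function with an average of
conditionally i.i.d.\ Brownian terms. This shows that the normalized error at
argument $u$ is a sum of second Hermite polynomials, plus $u^2$ times a sum of
fourth Hermite polynomials, plus $o_P(u^2)$. Both theorems are read off from
this expansion. The proof also covers the nonsymmetrized estimator at activity
index one, which the original statements exclude.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of the integrated volatility
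\[
C_t=\int_0^t c_s\,ds,\qquad c_s=\sigma_s^2,
\]
of a real It\^o semimartingale $X$ with diffusion coefficient $\sigma$. The
data are the increments $\Delta^n_iX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ over a
fixed time interval, and $\Delta_n\to0$. For continuous $X$, the sum of the
squared increments has rate $1/\sqrt{\Delta_n}$ and asymptotic conditional
variance $2\int_0^tc_s^2\,ds$. An estimator with this rate and this variance
is called \emph{efficient}. If $X$ jumps, there are two regimes.

\begin{enumerate}
\item \emph{Activity index below one.} Mancini's truncated realized volatility
is efficient, and suitable multipower variations attain the efficient rate; see
\cite{M,BSW,JP}.

\item \emph{Activity index above one.} Jacod and Rei{\ss} \cite{JR} proved that
the rate $1/\sqrt{\Delta_n}$ cannot be attained uniformly over the natural
nonparametric classes; see \cite{L} for a recent sharpening. Jacod and Todorov
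\cite{JT} showed that efficient estimation is nevertheless possible if the small
jumps are stable-like.
\end{enumerate}

The estimators of \cite{JT} add up logarithms of local empirical characteristic
functions, evaluated at $u_n/\sqrt{\Delta_n}$ with $u_n\to0$ slowly. The bias
caused by the jumps is then removed by comparing three multiples of $u_n$.
The errors at these three arguments agree to first order, so one needs a
central limit theorem (CLT) for their differences too. This two-scale CLT is
Theorem~1 of \cite{JT}, and the efficiency result is Theorem~5 there. Their
proof runs through nine lemmas and takes up more than half of that article.

We prove both results through an expansion of the normalized error,
\begin{equation}\label{intro}
Z(\theta u_n)^n=U^n+\theta^2u_n^2\,\overline U{}^n+o_P(u_n^2),
\end{equation}
where $U^n$ and $\overline U{}^n$ are sums of Hermite polynomials of Brownian
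increments and do not depend on $\theta$. Three things shorten the argument.

First, \eqref{intro} is proved for one $\theta$ at a time, and the CLT is
applied only to $(U^n,\overline U{}^n)$. The covariance estimates at two
arguments (Lemmas 12--14 and the proof of Lemma 10 in \cite{JT}) and the
asymptotic orthogonality estimates (Lemma 15 there) are not needed.

Second, a whole block is compared with a conditionally i.i.d.\ average, which
is an even function of the Brownian path. A single symmetry lemma then handles
the leverage effect within an increment, the leverage effect within a block,
and the stability of the convergence. In particular, it replaces the analysis
of a double sum in Lemma 14 of \cite{JT}.

Third, the conditional mean of one cosine is obtained from an exact identity
given by It\^o's formula. This replaces the term-by-term pathwise expansion in
Lemma 11 of \cite{JT}.

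Apart from basic stochastic calculus and martingale inequalities, the only
result we quote is the general stable CLT for martingale arrays, which
\cite{JT} also uses. No result of \cite{JT} is assumed.

Several ingredients come from earlier work. From \cite{JT} we keep the joint
treatment of the two estimators, the expansion of the logarithm at the left end
of a block, the truncation in Lemma~\ref{L-exp}, and the distinction of two
events in Section~\ref{S-last}. Symmetry arguments for even functionals are
classical \cite{BGJPS} and occur in \cite{JT} too. So is the link between
characteristic functions and spot L\'evy exponents \cite[Chapter~II]{JS}; for
its use with high-frequency data see Bull \cite{B} and Chong and Todorov
\cite{CT}. The method of \cite{JT} has been extended to several activity indices
\cite{JT16}, to noisy data \cite{JT18} and to testing \cite{KLJ}, and its
debiasing step has been applied to truncated realized volatility \cite{BFH}. We
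are not aware of an earlier short proof of the original theorems.

Section~\ref{S-set} lists the assumptions. Sections~\ref{S-first}
and~\ref{S-eff} state the results for the initial and the debiased estimators,
and Section~\ref{S-proofs} contains the proofs. For simulations we refer to
\cite[Section~5]{JT}, since the estimators are the same.

\section{The setting}\label{S-set}

The model is that of \cite{JT}. On a filtered space
$(\Omega,\F,(\F_t)_{t\ge0},\PP)$,
\begin{align*}
X_t={}&X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s
 +\sum_{\pm}\int_0^t\gamma^\pm_{s-}\,dY^\pm_s
 +\int_0^t\!\!\int_\R\delta(s,z)\,\mu(ds,dz),\\
\sigma_t={}&\sigma_0+\int_0^tb^\sigma_s\,ds+\int_0^tH^\sigma_s\,dW_s
 +\int_0^tH'^{\sigma}_s\,dW'_s\\
&+\int_0^t\!\!\int_\R\delta^\sigma1_{\{|\delta^\sigma|\le1\}}\,d(\mu-\nu)
 +\int_0^t\!\!\int_\R\delta^\sigma1_{\{|\delta^\sigma|>1\}}\,d\mu .
\end{align*}
Brownian motions, L\'evy processes and Poisson measures are understood relative
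to $(\F_t)$. We fix $r\in[0,1)$ and $\beta\in[1,2)$.

\begin{assA}
The Brownian motions $W,W'$ and the triple $(\mu,Y^+,Y^-)$ are mutually
independent. Here $\mu$ is a Poisson measure with intensity $\nu(dt,dz)=dt\,dz$,
and $Y^+,Y^-$ are independent L\'evy processes with triplets $(0,0,F^\pm)$,
where $F^\pm$ is carried by $(0,\infty)$. For some decreasing function $g$ with
$\int_0^1x^{r-1}g(x)\,dx<\infty$,
\[
|F^\pm((x,\infty))-x^{-\beta}|\le g(x),\qquad 0<x\le1 .
\]
\end{assA}

\begin{assB}
The functions $\delta,\delta^\sigma$ are predictable, $b^\sigma,H'^\sigma$ are
progressive, and $b,H^\sigma,\gamma^\pm$ are c\`adl\`ag and adapted. There are
stopping times $\tau_m\uparrow\infty$, constants $K_m$ and an integrable
$J:\R\to\R_+$ with the following properties. For $t<\tau_m$, the processes
$b,b^\sigma,H^\sigma,H'^\sigma,\gamma^\pm$ are bounded by $K_m$, and
\begin{equation}\label{B1}
|\delta(t,z)|^r\wedge1\le K_mJ(z),\qquad
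|\delta^\sigma(t,z)|^2\wedge1\le K_mJ(z).
\end{equation}
For $V\in\{b,H^\sigma,\gamma^+,\gamma^-\}$ and $s,t\ge0$,
\begin{equation}\label{B2}
\bigl|\E(V_{(t+s)\wedge\tau_m}-V_{t\wedge\tau_m}\mid\F_t)\bigr|
+\E\bigl(|V_{(t+s)\wedge\tau_m}-V_{t\wedge\tau_m}|^2\mid\F_t\bigr)\le K_ms .
\end{equation}
\end{assB}

The dependence between $\mu$ and $Y^\pm$ is arbitrary, and $\sigma$ may vanish.
The triplets refer to the truncation function $x1_{\{|x|\le1\}}$. Another
choice adds a linear combination of $\gamma^+$ and $\gamma^-$ to $b$, which
preserves (B).

\section{First estimators of $C_t$}\label{S-first}

Fix $\kappa=1$ for the nonsymmetrized estimator, or $\kappa=2$ for the
symmetrized one. For a process $V$ and $i\ge0$, put
\[
D^n_iV=\Delta^n_{i+1}V\quad(\kappa=1),\qquad
D^n_iV=\Delta^n_{2i+1}V-\Delta^n_{2i+2}V\quad(\kappa=2).
\]
Given integers $k_n\ge1$, let $v_n=k_n\Delta_n$ and $t_j=\kappa jv_n$. Block
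$j\ge0$ consists of the indices $I_j=\{jk_n,\dots,(j+1)k_n-1\}$ and covers the
time interval $(t_j,t_{j+1}]$. For $u>0$ define
\[
L(u)^n_j=\frac1{k_n}\sum_{i\in I_j}\cos\frac{uD^n_iX}{\sqrt{\Delta_n}},
\qquad
\wC(u)^n_t=\frac{2v_n}{u^2}\sum_{j:\,t_{j+1}\le t}\Lambda_n\bigl(L(u)^n_j\bigr),
\]
where
\[
\Lambda_n(x)=-\log(x\vee k_n^{-1/2})
-\frac1{k_n}\sinh^2\bigl(\log(x\vee k_n^{-1/2})\bigr).
\]

To describe the bias, write $\{x\}^\beta=|x|^\beta\operatorname{sign}(x)$ and
\[
\chi=\int_0^\infty\frac{\sin x}{x^\beta}\,dx
=\beta\int_0^\infty\frac{1-\cos x}{x^{1+\beta}}\,dx>0,\qquad
\chi'=\int_0^\infty\frac{1-\cos x}{x^\beta}\,dx\quad(\beta>1).
\]
For $\beta=1$ we set $\chi'=0$. Let
\begin{gather*}
a_t=\chi\bigl(|\gamma_t^+|^\beta+|\gamma_t^-|^\beta\bigr),\qquad
a'_t=\chi'\bigl(\{\gamma_t^+\}^\beta+\{\gamma_t^-\}^\beta\bigr),\\
\alpha(u)^n_t=\kappa u^\beta\Delta_n^{1-\beta/2}a_t
-1_{\{\kappa=1\}}\log\cos\bigl(u^\beta\Delta_n^{1-\beta/2}a'_t\bigr).
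\end{gather*}
For bounded $t$ and $u$, the cosine is positive along each path once $n$ is
large. The value given to $\alpha$ otherwise is immaterial. The bias and the
normalized error are
\[
A(u)^n_t=\frac2{\kappa u^2}\int_0^t\alpha(u)^n_s\,ds,\qquad
Z(u)^n_t=\frac{\wC(u)^n_t-C_t-A(u)^n_t}{\sqrt{\Delta_n}} .
\]
These are the objects $\wC,A,Z$ of \cite{JT} if $\kappa=2$, and $\wC',A',Z'$
if $\kappa=1$. As in \cite{JT}, the tuning parameters satisfy
\begin{equation}\label{tuning}
k_n\sqrt{\Delta_n}\to0,\qquad
k_n\Delta_n^{1/2-\eps}\to\infty\ \ \forall\eps>0,\qquad
u_n\to0,\qquad \sup_n\frac{k_n\sqrt{\Delta_n}}{u_n^4}<\infty .
\end{equation}
On an extension of the space, take independent Brownian motions
$W^{(1)},W^{(2)}$, independent of $\F$, and set
\[
Z_t=\sqrt2\int_0^tc_s\,dW^{(1)}_s,\qquad
\overline Z_t=\frac1{\sqrt6}\int_0^tc_s^2\,dW^{(2)}_s .
\]
We write $\tols$ for functional stable convergence in law, and $\toucp$ for
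convergence in probability, uniformly on compact time intervals.

\begin{theorem}\label{T-clt}
Under {\rm(A)}, {\rm(B)} and \eqref{tuning}, for $\kappa=1,2$ and every finite
set $\Theta\subset(0,\infty)$,
\[
\Bigl(Z(u_n)^n,\Bigl(\frac{Z(\theta u_n)^n-Z(u_n)^n}{u_n^2}
\Bigr)_{\theta\in\Theta}\Bigr)\tols
\Bigl(\kappa^{1/2}Z,\bigl(\kappa^{3/2}(\theta^2-1)\overline Z
\bigr)_{\theta\in\Theta}\Bigr).
\]
\end{theorem}

This is Theorem~1 of \cite{JT}, without its restriction $\beta>1$ for
$\kappa=1$. It follows at once from the next result. The variables
$\xi_i=D^n_iW/\sqrt{\kappa\Delta_n}$ are independent and standard normal. With
the Hermite polynomials $\He_2(x)=x^2-1$ and $\He_4(x)=x^4-6x^2+3$, put
\[
U^n_t=\kappa\sqrt{\Delta_n}\sum_{j:\,t_{j+1}\le t}c_{t_j}
\sum_{i\in I_j}\He_2(\xi_i),\qquad
\overline U{}^n_t=-\frac{\kappa^2\sqrt{\Delta_n}}{12}
\sum_{j:\,t_{j+1}\le t}c_{t_j}^2\sum_{i\in I_j}\He_4(\xi_i).
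\]

\begin{theorem}\label{T-exp}
Under {\rm(A)}, {\rm(B)} and \eqref{tuning}, the following hold for
$\kappa=1,2$.
\begin{enumerate}
\item[\rm(a)] For every $\theta>0$,\quad
$u_n^{-2}\bigl(Z(\theta u_n)^n-U^n\bigr)-\theta^2\,\overline U{}^n\toucp0$.
\item[\rm(b)]
$(U^n,\overline U{}^n)\tols(\kappa^{1/2}Z,\kappa^{3/2}\overline Z)$.
\end{enumerate}
\end{theorem}

\section{Efficient estimators of $C_t$}\label{S-eff}

If $\gamma^\pm\equiv0$, then $A(u)^n=0$ and Theorem~\ref{T-clt} is already a
CLT centered at $C_t$; this is Theorem~3 of \cite{JT}. In general the bias must
be removed. The correction used in \cite{JT} is Aitken's extrapolation formula
\[
\mathcal A(x_0,x_1,x_2)=x_0-\frac{(x_1-x_0)^2}{x_2-2x_1+x_0}
=\frac{x_0x_2-x_1^2}{x_2-2x_1+x_0},
\]
with an arbitrary value if the denominator vanishes. For $T>0$ and $\zeta>1$,
let
\[
\wC(u,\zeta)^n_T=\mathcal A\bigl(\wC(u)^n_T,\wC(\zeta u)^n_T,
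\wC(\zeta^2u)^n_T\bigr).
\]

\begin{theorem}\label{T-eff}
Suppose that {\rm(A)}, {\rm(B)} and \eqref{tuning} hold and that $C_T>0$ a.s.
If $\kappa=1$, suppose also that $\beta<3/2$ or that
$\gamma^+\equiv-\gamma^-$. Then
\[
\frac{\wC(u_n,\zeta)^n_T-C_T}{\sqrt{\Delta_n}}=U^n_T+O_P(u_n^2).
\]
Hence the left side converges stably in law to $\kappa^{1/2}Z_T$, whose law
given $\F$ is normal with mean $0$ and variance $2\kappa\int_0^Tc_s^2\,ds$.
\end{theorem}

This contains both parts of Theorem~5 of \cite{JT}. The nonsymmetrized
estimator is efficient. The symmetrized one has the efficient rate and twice
the efficient variance, with no further condition on $\beta$ or $\gamma^\pm$.

\section{Proofs}\label{S-proofs}

\subsection{Preliminaries}

Fix $\theta>0$. Until Section~\ref{S-last} we write
$\Delta,k,v,u,\alpha_t,L_j$ for
$\Delta_n,k_n,v_n,\theta u_n,\alpha(u)^n_t,L(u)^n_j$, and
\[
h=\kappa\Delta,\qquad \lambda=u/\sqrt\Delta,\qquad \rho=u^4\sqrt\Delta,\qquad
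\E_t=\E(\,\cdot\mid\F_t).
\]
The constants $K<\infty$ and $\eps>0$ may change from line to line. All bounds
$O(\cdot)$ and $o(\cdot)$ are nonrandom, and uniform in time and in the indices
$i,j$. By \eqref{tuning}, for every $\eps>0$ we have
$\Delta^\eps=o(k\sqrt\Delta)$, hence $\Delta^\eps=o(u^4)$ and
$1/k=o(\Delta^{1/2-\eps})$. Therefore
\begin{equation}\label{rates}
v=O(\rho),\qquad
u^2v+\Delta^{1/2+\eps}+\Delta^\eps/k+k^{-3/2}=o(\rho).
\end{equation}
We take $n$ so large that $u\le1\le\lambda$, $k\ge4$ and
$\kappa v\le\sqrt\Delta\le1$.

\emph{Localization.} We may assume that $|\delta|^r\wedge1\le KJ$ and that
\begin{equation}\label{c}
c_t=c_0+\int_0^tb^c_s\,ds+\int_0^tH_s\,dW_s+M^c_t,
\end{equation}
where $b^c$ is bounded and $M^c$ is a martingale with finite second moments,
orthogonal to $W$. We may also assume that, for $s\le1$ and
$V\in\{b,\gamma^\pm,\sigma,c,H\}$,
\begin{equation}\label{loc}
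|V_t|\le K,\qquad \E_t|V_{t+s}-V_t|^2\le Ks,\qquad
|\E_t(\gamma^\pm_{t+s}-\gamma^\pm_t)|\le Ks .
\end{equation}
To see this, fix $m$ and $K'\ge K_m\vee1$, and take a smooth compactly supported
$f$ with $f(x)=x$ for $|x|\le K'$. Replace each
$V\in\{b,b^\sigma,H^\sigma,H'^\sigma,\gamma^\pm\}$ by
$f(V_{\cdot\wedge\tau_m})$. By Taylor's formula this preserves \eqref{B2}, up
to the constant. Set $\delta$ and $\delta^\sigma$ to zero where their bounds in
\eqref{B1} fail, and $\delta^\sigma$ also where $|\delta^\sigma|>K'$. Finally,
replace the resulting volatility $\tilde\sigma$ by $f(\tilde\sigma)$. It\^o's
formula gives \eqref{c} with $H=(f^2)'(\tilde\sigma)H^\sigma$, and \eqref{loc}
follows. If $m$ and then $K'$ are large, $X,\sigma,\gamma^\pm$ are unchanged on
a given interval $[0,T]$ outside an event of arbitrarily small probability. So
it suffices to prove Theorem~\ref{T-exp} for the modified model.

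These assumptions are invariant under time shifts. We therefore prove each
conditional estimate with the conditioning time equal to $0$.

\emph{The local exponent.} Put $\ell_t=\kappa u^2c_t/2+\alpha_t$, so that
\begin{equation}\label{ell}
C_t+A(u)^n_t=\frac2{\kappa u^2}\int_0^t\ell_s\,ds .
\end{equation}
We have $\alpha_t=\Delta^{1-\beta/2}f_n(\gamma^+_t,\gamma^-_t)$ for functions
$f_n$ which, on bounded sets and uniformly in large $n$, are bounded and
Lipschitz and, if $\beta>1$, have a $(\beta-1)$-H\"older gradient. Indeed,
$|x|^\beta$ and $\{x\}^\beta$ have these properties, and the first two
derivatives of $x\mapsto\eta^{-1}\log\cos(\eta x)$ stay locally bounded as
$\eta\to0$. Using \eqref{loc}, and Taylor's formula if $\beta>1$, we get
\begin{equation}\label{alpha}
\begin{gathered}
0\le\alpha_t\le K\Delta^{1-\beta/2},\qquad
\E_t|\alpha_{t+s}-\alpha_t|^2\le K\Delta^{2-\beta}s,\\
|\E_t(\alpha_{t+s}-\alpha_t)|\le K\Delta^{1-\beta/2}s^{\beta/2}\qquad(s\le1).
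\end{gathered}
\end{equation}
In particular, $0\le\ell_t\le Ku^2$.

\subsection{The scheme of the proof}

Theorem~\ref{T-exp} rests on two lemmas. Call a random variable $\Phi$
\emph{even at time $t$} if it is a Borel function of $\sigma_t$ and of the path
$W_{t+\cdot}-W_t$, and is unchanged when this path is replaced by its negative.

\begin{lemma}\label{L-even}
Let $\Phi$ be even at time $t$, with $\E_t\Phi^2\le K$, and let $s\le1$.
\begin{enumerate}
\item[\rm(a)] $\E_t\bigl(\Phi\,(M_{t+s}-M_t)\bigr)=0$ if $M=W$, or if $M$ is a
martingale with finite second moments that is orthogonal to $W$.
\item[\rm(b)] $\bigl|\E_t\bigl(\Phi\,(c_{t+s}-c_t)\bigr)\bigr|\le Ks$.
\end{enumerate}
\end{lemma}

Call an array of $\F_{t_{j+1}}$-measurable variables $R_j$ \emph{negligible} if
\[
|\E_{t_j}R_j|+\E_{t_j}R_j^2=o(\rho).
\]
Negligible arrays form a vector space. We compare block $j$ with the Brownian
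average
\[
S_j=\frac1k\sum_{i\in I_j}\bigl(e^{x_j^2/2}\cos(x_j\xi_i)-1\bigr),\qquad
x_j=u\sqrt\kappa\,\sigma_{t_j}.
\]

\begin{lemma}\label{L-block}
The array
$\displaystyle R_j=\Lambda_n(L_j)-\frac1{\kappa v}\int_{t_j}^{t_{j+1}}\ell_s\,ds+S_j$
is negligible.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T-exp}]
(a) There are at most $T/v$ blocks in $[0,T]$. Centering each $R_j$
conditionally and applying Doob's inequality, we obtain
\[
\E\sup_{t\le T}\Bigl|\frac v\rho\sum_{j:\,t_{j+1}\le t}R_j\Bigr|
\le\frac v\rho\Bigl(\frac Tv\,o(\rho)+2\sqrt{\frac Tv\,o(\rho)}\Bigr)\to0,
\]
because $v=O(\rho)$. By \eqref{ell} and $\ell\le Ku^2$, the incomplete last
block contributes $O(v/\sqrt\Delta)=O(u^4)$ to $Z(u)^n_t$. Since
$2v/(u^2\sqrt\Delta)=2u^2v/\rho$, it follows that
\begin{equation}\label{lin}
Z(u)^n_t=-\frac{2v}{u^2\sqrt\Delta}\sum_{j:\,t_{j+1}\le t}S_j+o_P(u^2),
\end{equation}
uniformly in $t\le T$. For bounded $x$, Taylor's formula gives
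\[
e^{x^2/2}\cos(x\xi)-1=-\frac{x^2}2\He_2(\xi)+\frac{x^4}{24}\He_4(\xi)
+O\bigl(x^6(1+\xi^6)\bigr).
\]
Insert this in \eqref{lin}, with $x_j^2=\kappa u^2c_{t_j}$. The two polynomial
terms give exactly $U^n_t+u^2\overline U{}^n_t$. For standard normal $\xi$ the
remainder is centered, since all the other terms are. The remainders thus form
at most $T/\Delta$ martingale differences with second moments $O(u^{12})$, each
multiplied by $-2\sqrt\Delta/u^2$. By Doob's inequality their contribution is
$O_P(u^4)$, uniformly in $t\le T$. This proves (a).

(b) We use the following case of the stable martingale CLT
\cite[Theorem~IX.7.28]{JS}, \cite[Theorem~2.2.15]{JP}. Let $(t_j)$ be a regular
grid whose mesh tends to $0$. Let $\Xi_j$ be square-integrable,
$\F_{t_{j+1}}$-measurable random vectors with $\E_{t_j}\Xi_j=0$, and let
$\Sigma$ be a c\`adl\`ag adapted matrix process. Suppose that, for every $t$,
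\[
\sum_{j:\,t_{j+1}\le t}\E_{t_j}(\Xi_j\Xi_j^\top)\stackrel{\PP}{\to}
\int_0^t\Sigma_s\Sigma_s^\top ds,\qquad
\sum_{j:\,t_{j+1}\le t}\E_{t_j}|\Xi_j|^4\stackrel{\PP}{\to}0,
\]
and that $\E_{t_j}(\Xi_j(M_{t_{j+1}}-M_{t_j}))=0$ whenever $M$ is $W$ or a
bounded martingale orthogonal to $W$. Then
$\sum_{j:\,t_{j+1}\le\cdot}\Xi_j\tols\int_0^\cdot\Sigma_s\,d\widetilde W_s$,
where $\widetilde W$ is a Brownian motion independent of $\F$.

Let $\Xi_j$ be the contribution of block $j$ to $(U^n,\overline U{}^n)$. The
variables $\He_2(\xi_i)$ and $\He_4(\xi_i)$ are centered and uncorrelated, with
variances $2$ and $24$. Hence
\[
\E_{t_j}(\Xi_j\Xi_j^\top)
=\kappa v\,\operatorname{diag}\bigl(2\kappa c_{t_j}^2,\ \kappa^3c_{t_j}^4/6\bigr),
\qquad \E_{t_j}|\Xi_j|^4\le Kv^2 .
\]
The two limits follow, the first by convergence of Riemann sums. Both
components of $\Xi_j$ are even at time $t_j$, so the last condition is
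Lemma~\ref{L-even}(a).
\end{proof}

\subsection{Proofs of Lemmas \ref{L-even} and \ref{L-block}}

\begin{proof}[Proof of Lemma~\ref{L-even}]
Take $t=0$. Given $\F_0$, the paths $W$ and $-W$ have the same law, so
$\E_0(\Phi W_s)=0$. By It\^o's representation theorem in the filtration
generated by $\F_0$ and $W$, the variable $\Phi-\E_0\Phi$ is a
square-integrable stochastic integral with respect to $W$. This gives (a) for
$M$ orthogonal to $W$. By (a) and \eqref{c},
\[
\E_0\bigl(\Phi\,(c_s-c_0)\bigr)
=\E_0\Bigl(\Phi\Bigl(\int_0^sb^c_t\,dt+\int_0^s(H_t-H_0)\,dW_t\Bigr)\Bigr).
\]
Both integrals have conditional $L^2$ norm $O(s)$ by \eqref{loc}, which proves
(b).
\end{proof}

For Lemma~\ref{L-block} we need to understand a single cosine, and for this we
first estimate the L\'evy exponents
\[
\phi^\pm(y)=\int_{(0,1]}(1-e^{\ii xy}+\ii xy)\,F^\pm(dx).
\]
Fix $p\in(\beta,2)$, with $p<3/2$ if $\beta=1$, and let
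$q=\max(\beta,1+r)/2<1$.

\begin{lemma}\label{L-exp}
We have $\int_{(0,1]}x^pF^\pm(dx)<\infty$ and, for all real $y$,
\[
|(\phi^\pm)'(y)|\le K|y|^{p-1},\qquad
\bigl|\re\phi^\pm(y)-\chi|y|^\beta\bigr|\le K(1+|y|^q).
\]
If $\beta>1$, then also $|\im\phi^\pm(y)-\chi'\{y\}^\beta|\le K|y|$.
\end{lemma}

\begin{proof}
Drop the sign, restrict $F$ to $(0,1]$, and let $Q$ be the tail function of the
restricted measure. On $(0,1]$ we have $|Q(x)-x^{-\beta}|\le g(x)+K$. Also
$g(x)\le K/x$, as $g$ is decreasing and integrable. So $Q(x)\le Kx^{-\beta}$,
and the $p$th moment is finite. The bound on $\phi'$ then follows from
$|1-e^{\ii xy}|\le2|xy|^{p-1}$.

For the real part it suffices to take $y\ge1$. Let $z=y^{-1/2}$. Replacing $x$
by $x\wedge z$ in the integrand and using Fubini's theorem gives
\[
\int(1-\cos xy)\,F(dx)=y\int_0^z\sin(xy)\,Q(x)\,dx+O(z^{-\beta}).
\]
The same formula holds for the measure $\beta x^{-1-\beta}dx$ on $(0,\infty)$.
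Its tail is $x^{-\beta}$, and the left side is then $\chi y^\beta$. By
subtraction,
\[
|\re\phi(y)-\chi y^\beta|\le y\int_0^z(g(x)+K)\,dx+Kz^{-\beta}
\le K(yz^{1-r}+z^{-\beta})\le Ky^q .
\]
If $\beta>1$, then $Q(x)-x^{-\beta}$ is integrable on $(0,\infty)$, and the last
claim follows from
\[
\im\phi(y)-\chi'\{y\}^\beta
=y\int_0^\infty(1-\cos xy)\bigl(Q(x)-x^{-\beta}\bigr)\,dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{L-one}
For some $\eps>0$, the variables $G_i=\cos(\lambda D^n_iX)$ satisfy
\[
\E_{ih}\bigl|G_i-\cos(u\sqrt\kappa\,\sigma_{ih}\xi_i)\bigr|^2\le K\Delta^\eps,
\qquad
\bigl|\E_{ih}G_i-e^{-\ell_{ih}}\bigr|\le K\Delta^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
Take $i=0$. Let $w_s=1$ for $s\le\Delta$ and $w_s=-1$ for $s>\Delta$, so that
$D^n_0V=\int_0^hw_s\,dV_s$. We use repeatedly that
$\lambda\Delta\le\lambda^p\Delta\le\Delta^{1-p/2}$.

(1) Write $X=X'+X''$, where $X''$ consists of the integral of $\delta$ and of
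the terms $\gamma^\pm_{s-}(Y^\pm_s-Y^\pm_{s-})$ coming from jumps of $Y^\pm$
larger than $1$. The process $X''$ is the sum of its jumps, and
$|\lambda\delta|\wedge1\le K\lambda^rJ$. By subadditivity of $x\mapsto|x|\wedge1$
and the compensation formula,
\[
\E_0\bigl(|\lambda D^n_0X''|\wedge1\bigr)\le K\lambda^r\Delta\le K\Delta^{1-r/2}.
\]
As $r<1$, we may replace $X$ by $X'$ in both claims. For $s\le h$ put
\[
P_s=\lambda\int_0^sw_t\,dX'_t,\qquad P^0_s=\lambda\sigma_0\int_0^sw_t\,dW_t .
\]
By \eqref{loc}, the drift and the Brownian part of $P_s-P^0_s$ have conditional
$L^2$ norm $O(\lambda\Delta)$. The two compensated jump integrals have
conditional $p$th moment $O(\lambda^p\Delta)$. This follows from the
Burkholder--Davis--Gundy inequality, the bound
$(\sum y_m^2)^{p/2}\le\sum|y_m|^p$ and Lemma~\ref{L-exp}. Thus
\begin{equation}\label{couple}
\E_0|e^{\ii P_s}-e^{\ii P_s^0}|^2\le K\,\E_0|P_s-P_s^0|^p\le K\Delta^{1-p/2}.
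\end{equation}
Since $P^0_h=u\sqrt\kappa\,\sigma_0\xi_0$, this proves the first claim.

(2) The independent processes $Y^+$ and $Y^-$ have no common jumps, so the spot
L\'evy exponent of $X'$ is
\[
\psi_s(y)=-\ii yb_s+\tfrac12y^2c_s+\phi^+(y\gamma^+_s)+\phi^-(y\gamma^-_s).
\]
Let $\Psi_s=\int_s^h\psi_0(\lambda w_t)\,dt$. This variable is $\F_0$-measurable
and has nonnegative real part. It\^o's formula for $e^{\ii P_s-\Psi_s}$ gives
\begin{equation}\label{ito}
\E_0e^{\ii P_h}-e^{-\Psi_0}
=-\int_0^h\E_0\Bigl((\psi_s-\psi_0)(\lambda w_s)\,e^{\ii P_s-\Psi_s}\Bigr)ds ;
\end{equation}
the local martingale term has mean zero because it is bounded.

We make two replacements on the right side. First, replace
$(\psi_s-\psi_0)(\lambda w_s)$ by $\lambda^2(c_s-c_0)/2$. By \eqref{loc} and the
bound on $(\phi^\pm)'$, the error is $O(h\lambda^p\sqrt\Delta)$. Second, replace
$e^{\ii P_s-\Psi_s}$ by $e^{\ii P^0_s-\lambda^2c_0(h-s)/2}$. These two variables
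differ by $O(\Delta^\eps)$ in conditional $L^2$ norm, by \eqref{couple} and
because $\Psi_s-\lambda^2c_0(h-s)/2=O(\lambda^p\Delta)$. By the Cauchy--Schwarz
inequality, the error is $O(h\lambda^2\sqrt\Delta\,\Delta^\eps)$. Both errors
are $O(\Delta^{1/2+\eps})$, and taking real parts in \eqref{ito} yields
\[
\E_0\cos P_h-\re e^{-\Psi_0}
=-\frac{\lambda^2}2\int_0^he^{-\lambda^2c_0(h-s)/2}\,
\E_0\bigl((c_s-c_0)\cos P^0_s\bigr)\,ds+O(\Delta^{1/2+\eps}).
\]
The variable $\cos P_s^0$ is even at time $0$. By Lemma~\ref{L-even}(b), the
first term on the right is $O(\lambda^2h^2)=O(\Delta)$.

(3) It remains to show that $\re e^{-\Psi_0}=e^{-\re\Psi_0}\cos(\im\Psi_0)$
equals $e^{-\ell_0}+O(\Delta^{1/2+\eps})$. Note that
$\lambda^\beta\Delta=u^\beta\Delta^{1-\beta/2}$. By Lemma~\ref{L-exp},
\[
\re\Psi_0=\kappa u^2c_0/2+\kappa\lambda^\beta\Delta\,a_0+O(\Delta^{1-q/2}).
\]
If $\kappa=2$, then $\im\Psi_0=0$, because $\im\psi_0$ is odd. If $\kappa=1$ and
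$\beta>1$, then $\im\Psi_0=\lambda^\beta\Delta\,a_0'+O(\sqrt\Delta)$. The
inequality $|\cos(x+y)-\cos x|\le|xy|+y^2$ then gives
\[
\cos(\im\Psi_0)=\cos(\lambda^\beta\Delta\,a'_0)+O(\Delta^{(3-\beta)/2}).
\]
If $\kappa=\beta=1$, then $a_0'=0$ and $\im\Psi_0=O(\Delta^{1-p/2})$, so
$\cos(\im\Psi_0)=1+O(\Delta^{2-p})$. The exponents $1-q/2$, $(3-\beta)/2$ and,
in the last case, $2-p$ all exceed $1/2$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-block}]
Take $j=0$ and drop this index. Throughout, $0\le i<k$ and $0\le s\le\kappa v$.

(1) Given $\F_0$, the variable $S$ is an average of $k$ bounded, centered,
i.i.d.\ terms of variance $\cosh(x^2)-1=2\sinh^2(x^2/2)$. Hence
\begin{equation}\label{S}
\tfrac12\E_0S^2=k^{-1}\sinh^2(x^2/2),\qquad
\E_0|S|^m\le Kk^{-m/2}\quad(1\le m\le4).
\end{equation}
Put $d_s=\ell_s-\ell_0=\kappa u^2(c_s-c_0)/2+\alpha_s-\alpha_0$. By \eqref{c},
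\eqref{loc} and \eqref{alpha},
\begin{equation}\label{d}
\begin{gathered}
|\E_0d_s|\le K(u^2v+\Delta^{1-\beta/4}),\qquad
\E_0d_s^2\le K(u^4+\Delta^{2-\beta})v,\\
|\E_0(Sd_s)|\le K\bigl(u^2v+\Delta^{1-\beta/2}\sqrt{v/k}\,\bigr).
\end{gathered}
\end{equation}
In the last bound we used Lemma~\ref{L-even}(b) for $c$, as $S$ is even at time
$0$, and the Cauchy--Schwarz inequality for $\alpha$. Since $v/k=\Delta$, all
three bounds are $o(\rho)$ by \eqref{rates}.

(2) Define $N$ by $e^{\ell_0}L=1+S+N$. We claim that $N$ and $SN$ are
negligible. The variable $N$ is the average of the bounded variables
\[
z_i=e^{\ell_0}G_i-e^{x^2/2}\cos(x\xi_i).
\]
We have $\ell_0-x^2/2=\alpha_0=O(\Delta^\eps)$ and
$\E_0|\sigma_{ih}-\sigma_0|^2\le Kv$. So Lemma~\ref{L-one} gives
\[
\E_0z_i^2\le K\Delta^\eps,\qquad
\E_{ih}z_i=e^{-d_{ih}}-1+O(\Delta^{1/2+\eps})
=-d_{ih}+O\bigl(d_{ih}^2+\Delta^{1/2+\eps}\bigr).
\]
Write $N=N'+N''$, where $N'$ is the average of the $\E_{ih}z_i$. By \eqref{d}
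and the boundedness of $S$ and $d_s$,
\[
|\E_0N'|+\E_0(N')^2+|\E_0(SN')|=o(\rho).
\]
The rest $N''$ is an average of $k$ martingale differences. Hence $\E_0N''=0$
and $\E_0(N'')^2\le K\Delta^\eps/k$. With \eqref{S} this gives
$\E_0|SN''|\le K\Delta^{\eps/2}/k$. Both bounds are $o(\rho)$ by \eqref{rates}.
Since $(SN)^2\le KN^2$, the claim follows.

(3) For large $n$, Lemma~\ref{L-one} and $\ell\le Ku^2$ give
$\E_{ih}G_i\ge3/4$ for all $i$. The Azuma--Hoeffding inequality, applied to the
martingale differences $G_i-\E_{ih}G_i$, therefore yields
\begin{equation}\label{azuma}
\PP(L<1/2\mid\F_0)\le e^{-k/128}.
\end{equation}
On $\{L\ge1/2\}$ the truncation in $\Lambda_n$ is inactive and $S+N\ge-1/2$.
On this event, by Taylor's formula and \eqref{S},
\begin{align*}
-\log L&=\ell_0-S-N+\tfrac12S^2+SN+O(N^2+|S|^3),\\
k^{-1}\sinh^2(\log L)&=\tfrac12\E_0S^2+O\bigl((|S|+|N|+\alpha_0)/k\bigr).
\end{align*}
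On the complement we use $|\Lambda_n(L)|\le K\log k$. As
$|N|/k\le N^2+k^{-2}$, we obtain on all of $\Omega$
\[
R=-\frac1{\kappa v}\int_0^{\kappa v}d_s\,ds-N+SN+\tfrac12(S^2-\E_0S^2)+R',
\]
where
\[
|R'|\le K\Bigl(N^2+|S|^3+\frac{|S|+\Delta^\eps}k+1_{\{L<1/2\}}\log k\Bigr).
\]
The first term in $R$ is negligible by \eqref{d}, and the next two by step (2).
The fourth is conditionally centered, with second moment $O(k^{-2})$. Finally,
step (2), \eqref{S} and \eqref{azuma} give
\[
\E_0|R'|+\E_0(R')^2\le K\bigl(\E_0N^2+k^{-3/2}+\Delta^\eps/k\bigr)=o(\rho).
\]
Thus $R$ is negligible.
\end{proof}

This completes the proof of Theorem~\ref{T-exp}, and hence of
Theorem~\ref{T-clt}.

\subsection{Proof of Theorem \ref{T-eff}}\label{S-last}

We return to the model of Section~\ref{S-set}, without localization. The
$\log\cos$ term of $A(\theta u_n)^n_T$ vanishes if $\kappa=2$ or
$\gamma^+\equiv-\gamma^-$. In any case it is $O_P(\Delta_n^{2-\beta})$, which
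is $o_P(u_n^2\sqrt{\Delta_n})$ if $\beta<3/2$. Under the assumptions of the
theorem, therefore,
\[
\frac{A(\theta u_n)^n_T}{u_n^2\sqrt{\Delta_n}}=\theta^{\beta-2}B_n+o_P(1),
\qquad B_n=2u_n^{\beta-4}\Delta_n^{(1-\beta)/2}\int_0^Ta_s\,ds .
\]
Put $\eta=\zeta^{\beta-2}\ne1$. By Theorem~\ref{T-exp}(a), for $m=0,1,2$,
\[
\frac{\wC(\zeta^mu_n)^n_T-C_T}{\sqrt{\Delta_n}}=U^n_T+u_n^2y_m,\qquad
y_m=\eta^mB_n+\zeta^{2m}\,\overline U{}^n_T+o_P(1).
\]
The map $\mathcal A$ commutes with translations and dilations. So, whenever the
denominator below is nonzero,
\begin{equation}\label{aitken}
\frac{\wC(u_n,\zeta)^n_T-C_T}{\sqrt{\Delta_n}}
=U^n_T+u_n^2\,\frac{y_0y_2-y_1^2}{y_2-2y_1+y_0}.
\end{equation}
In the numerator the terms in $B_n^2$ cancel. Since $\overline U{}^n_T$ is
tight, the numerator is $(1+B_n)\,O_P(1)$. The denominator equals
\[
(\eta-1)^2B_n+(\zeta^2-1)^2\,\overline U{}^n_T+o_P(1).
\]
Divide it by $1+B_n$. On $\{\int_0^Ta_s\,ds>0\}$ we have $B_n\to\infty$, and the
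quotient tends in probability to $(\eta-1)^2>0$. On the complement $B_n=0$, and
by Theorem~\ref{T-exp}(b) the quotient converges stably in law to
$(\zeta^2-1)^2\kappa^{3/2}\overline Z_T$. This limit is a.s.\ nonzero, because
$C_T>0$ implies $\int_0^Tc_s^4\,ds>0$.

Hence the denominator is nonzero with probability tending to one, and the
fraction on the right of \eqref{aitken} is $O_P(1)$. This is the asserted
expansion, and the stable convergence follows from Theorem~\ref{T-exp}(b).
\qed

\end{document}
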